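\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\N^\N}}
\newcommand{\Cantor}{{2^\N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\leW}{\le_{\mathrm W}}
\newcommand{\ltW}{<_{\mathrm W}}
\newcommand{\eqW}{\equiv_{\mathrm W}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\WFhat}{\widehat{\mathsf{WF}}}
\newcommand{\WFShat}{\widehat{\mathsf{WF}_{\mathbb S}}}
\newcommand{\PK}{\mathsf{PK}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\wCB}{\mathsf{wCB}}
\newcommand{\ScList}{\mathsf{ScList}}
\newcommand{\wScList}{\mathsf{wScList}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Cantor-Bendixson theorem in the Weihrauch lattice:\\ a short proof of the classification}
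\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cipriani, Marcone and Valenti classified the problems arising from the Cantor-Bendixson theorem under Weihrauch reducibility. The versions for closed sets are strictly weaker than those for trees. Finding the perfect kernel together with a list of the scattered part has the same degree in all rich computable Polish spaces, but the degree depends on the space once the scattered points must also be counted.

We give a short, self-contained proof of this classification. The upper bounds and the separations come from one fact: the decomposition of a closed set can be computed from any enumeration of a single $\Pi^1_1$ set of natural numbers. The same fact answers three of their questions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the difficulty of splitting a closed set into a perfect part and a countable part. A subset of a Polish space is \emph{perfect} when it is closed and none of its points is isolated in it; we allow the empty set.

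\begin{theorem}[Cantor-Bendixson]\label{classical}
A closed subset $A$ of a Polish space has exactly one perfect subset $P$ such that $S=A\setminus P$ is countable. An open set misses $P$ iff it meets $A$ in a countable set.
\end{theorem}

The sets $P$ and $S$ are the \emph{perfect kernel} and the \emph{scattered part} of $A$. In reverse mathematics, the existence of this decomposition and its analogue for trees are both equivalent to $\boldsymbol\Pi^1_1\text{-}\mathsf{CA}_0$ \cite[\S VI.1]{Simpson}. Weihrauch reducibility gives a finer comparison, in which a theorem is read as the task of turning an instance into a solution \cite{GM,BGP}.

Given a closed subset $A$ of a space $\X$, one may ask for $P$ (the problem $\PK_\X$), for a list of $S$ ($\wScList_\X$), or for both ($\wCB_\X$). Asking also for the cardinality of $S$ turns the last two into $\ScList_\X$ and $\CB_\X$. The versions for trees are written $\PK$, $\wCB$ and $\CB$. There are two benchmarks, both taking a sequence of trees as input: $\WFhat$ decides which of them are well-founded, while $\WFShat$ only enumerates the well-founded ones. Formal definitions are in \S\ref{background} and \S\ref{problems}.

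Hirst \cite{Hirst} proved that $\PK\eqW\WFhat$. Cipriani, Marcone and Valenti then obtained the following classification. It collects Theorems 4.9, 4.35, 5.18, 5.21 and 5.28, Proposition 4.34 and Lemma 5.25 of \cite{CMV}.

\begin{theorem}\label{main}
Let $\X$ be a rich computable Polish space, for example $\Cantor$ or $\Baire$.
\begin{enumerate}[(i)]
\item $\PK_\X\eqW\wCB_\X\eqW\wScList_\Baire\eqW\WFShat$.
\item If $\X$ is computably $K_\sigma$, as $\Cantor$ is, then $\CB_\X\eqW\WFShat$. If $\X$ is computably non-$K_\sigma$, then $\CB_\Baire\leW\CB_\X$.
\item $\WFShat\ltW\ScList_\Baire\leW\CB_\Baire\ltW\CB\eqW\wCB\eqW\PK\eqW\WFhat$.
\end{enumerate}
\end{theorem}

The hardest step in \cite{CMV} is listing the scattered part. It starts from the certificates for a modified transfinite derivative introduced by Kihara, Marcone and Pauly \cite[\S6.1]{KMP}, amended so that they are unique. A certificate is decoded from countably many perfect kernels, illegal inputs are handled by the completion operator, and the result is then transferred from $\Baire$ to other spaces. The separations go through first-order and deterministic parts and a comparison with choice principles on $\Baire$.

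We use none of these tools. We index the points that are hyperarithmetical in a name of $A$, and enumerate the indices of the scattered ones. This works in every computable Polish space at once, and it reduces the whole decomposition to enumerating one $\Pi^1_1$ set (Lemma~\ref{key}). Since an enumeration carries only positive information, both strict inequalities then follow from a single short argument (Lemma~\ref{separation}). From effective descriptive set theory, the proof of Theorem~\ref{main} assumes only the closure properties, the normal form and the universal set for $\Pi^1_1$.

The ingredients are classical. Lemma~\ref{unif} is Kreisel's uniformization theorem \cite{Kreisel62}, and the indexing is the usual one for $\Delta^1_1$ points \cite[\S4D]{Moschovakis}. That scattered points are hyperarithmetical goes back to Kreisel \cite{Kreisel59}. Our proof of it (Lemma~\ref{closure}) is the closed case of a standard argument for Harrison's effective perfect set theorem (see \cite[\S4F]{Moschovakis} and \cite[\S III.6]{Sacks}), a theorem that \cite{CMV} quotes for an auxiliary complexity estimate. The lower bounds, the transfer along embeddings and the counting in $K_\sigma$ spaces are adapted from \cite{Hirst,CMV}. Our contribution is to show that the indexing, used uniformly, replaces the rest of the machinery.

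In \S\ref{background} we fix notation and set up the indexing. In \S\ref{problems} we treat kernels, lists and the full decomposition in turn, and prove Theorem~\ref{main}. In \S\ref{questions}, which that proof does not use, we answer three questions from \cite{CMV}.

\section{Background}\label{background}

\subsection{Sequences and trees}

We identify finite sequences with their codes, write concatenation as juxtaposition, and use $\sqsubseteq$ for the prefix relation. A tree $T\subseteq\N^{<\N}$ is given by its characteristic function, and $[T]$ is its set of paths. A tree is \emph{perfect} if each of its nodes has two incomparable extensions in it. The \emph{perfect kernel} of $T$ is the union, possibly empty, of its perfect subtrees.

Let $T^+$ consist of the sequences that lie in $T$ after each entry $k$ is replaced by $\lfloor k/2\rfloor$, and let $G(T)$ be the closed set
\[
G(T)=\{0^\N\}\cup\{0^k1x: k\in\N,\ x\in[T^+]\}.
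\]
If $T$ is well-founded, then $[T^+]=\emptyset$ and $G(T)=\{0^\N\}$. Otherwise $[T^+]$ and $G(T)$ are both nonempty and perfect. For closed sets $A_n\subseteq\Baire$ we put $\bigsqcup_n A_n=\{nx: n\in\N,\ x\in A_n\}$.

\subsection{Represented spaces and Weihrauch reducibility}

A \emph{computable Polish space} $\X$ is a complete metric space with a dense sequence $\alpha$ such that the real $d(\alpha(m),\alpha(n))$ is computable from $m,n$. A \emph{name} of $x\in\X$ is a $g\in\Baire$ such that $x=\lim_i\alpha(g(i))$ and $d(\alpha(g(i)),\alpha(g(j)))<2^{-j}$ for all $i>j$. Let $(B_i)_{i\in\N}$ list the open balls with centre some $\alpha(m)$ and rational radius $\ge0$. A \emph{name} of a closed set $A$ is a $p\in\Baire$ with $A=\X\setminus\bigcup_i B_{p(i)}$. Such a name is uniformly interchangeable with an oracle procedure that semidecides $x\notin A$ from a name of $x$ \cite{BP}. In $\Baire$ and $\Cantor$ it is also interchangeable with a tree whose set of paths is $A$.

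For problems $f$ and $g$, we write $f\leW g$ if there are Turing functionals $\Phi,\Psi$ with the following property. Whenever $p$ names an instance of $f$, $\Phi(p)$ names an instance of $g$, and $\Psi(p,q)$ names a solution of the former for every name $q$ of a solution of the latter.

An \emph{enumeration} of $W\subseteq\N$ is a $q\in\Baire$ with $W=\{n: n+1\in\operatorname{ran}q\}$. The problem $\WF$ decides whether a tree is well-founded. Given trees $(T_n)_{n\in\N}$, the problem $\WFhat$ returns the characteristic function of $\{n: T_n\text{ is well-founded}\}$, and $\WFShat$ returns an enumeration of this set. (Equivalently, $\WFShat$ returns the sequence of answers in Sierpi\'nski space $\mathbb S$.)

\subsection{\texorpdfstring{$\Pi^1_1$}{Pi-1-1} relations}

We use the following basic facts about lightface $\Pi^1_1$ relations; see \cite[Ch.~I]{Sacks} or \cite[Ch.~3--4]{Moschovakis}. Here $z$ is a tuple of elements of $\N$ and $\Baire$.
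\begin{enumerate}[label=(F\arabic*)]
\item The $\Pi^1_1$ relations include the arithmetical ones. They are closed under $\land$, $\lor$, number quantifiers, universal quantifiers over $\Baire$ and computable substitutions.
\item $R$ is $\Pi^1_1$ iff there is a computable map $z\mapsto T_z$ such that $R(z)$ holds exactly when the tree $T_z$ is well-founded.
\item There is a $\Pi^1_1$ relation $U(p,e,n,m)$ such that every subset of $\N^2$ that is $\Pi^1_1$ in $p$ equals $U(p,e,\cdot,\cdot)$ for some $e\in\N$. By diagonalization, some $\Pi^1_1$ subset of $\N$ has a complement that is not $\Pi^1_1$.
\end{enumerate}
We call a set of numbers depending on $p$ \emph{uniformly} $\Pi^1_1$ if membership of $n$ in it is a $\Pi^1_1$ relation of $(p,n)$. By (F2), one call to $\WFShat$ enumerates such a set, and one call to $\WFhat$ decides it. Taking joins, one call serves several sets.

Statements about points and closed sets are classified through their names. Since $\X$ is complete, being a name of a point is arithmetical, so $\Pi^1_1$ is closed under $\forall x\in\X$. The statements $x\in A$, $x\in B_i$, $x=y$ and $d(x,\alpha(m))<2^{-n}$ are arithmetical.

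\begin{lemma}\label{unif}
Every $\Pi^1_1$ relation $R(z,m)$, where $m\in\N$, contains a $\Pi^1_1$ relation $R^*$ such that, whenever $(\exists m)R(z,m)$, exactly one $m$ satisfies $R^*(z,m)$.
\end{lemma}
\begin{proof}
Let $L_m$ be the Kleene-Brouwer ordering of the tree $T_{z,m}$ given by (F2), so that $L_m$ is a well-order iff $R(z,m)$. Let $R^*(z,m)$ say that $R(z,m)$ holds, that no $L_j$ embeds into a proper initial segment of $L_m$, and that no $L_j$ with $j<m$ embeds into $L_m$. This is $\Pi^1_1$ by (F1). Among the well-orders $L_m$ of least order type, it selects the one with least index.
\end{proof}

Apply the lemma to $U$. Then $U^*(p,e,\cdot,\cdot)$ is the graph of a partial function $f_e$ on $\N$. If $f_e$ is total and names a point of $\X$, we write $x_e{\downarrow}$ and call that point $x_e$. Both $f_e$ and $x_e$ depend on $p$.

\begin{lemma}\label{subst}
If $Q(x,z)$ is $\Pi^1_1$, then ``$x_e{\downarrow}$ and $Q(x_e,z)$'' is a $\Pi^1_1$ relation of $(p,e,z)$.
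\end{lemma}
\begin{proof}
It is the conjunction of $(\forall n)(\exists m)U^*(p,e,n,m)$ and
\[
(\forall g)\big[(\exists n,m)\big(U^*(p,e,n,m)\land g(n)\ne m\big)\ \lor\ g\text{ names a point $x$ with }Q(x,z)\big].\qedhere
\]
\end{proof}

\section{Problems arising from the Cantor-Bendixson theorem}\label{problems}

From now on $\X$ is any computable Polish space, and $p$ names a closed set $A\subseteq\X$ with perfect kernel $P$ and scattered part $S$.

\subsection{Perfect kernels}

\begin{definition}
$\PK_\X$ maps $A$ to the closed set $P$, and $\PK$ maps a tree to its perfect kernel.
\end{definition}

Let $H$ be the countable set $\{x_e: x_e{\downarrow}\}$. By Lemma~\ref{subst}, $x\in H$ is a $\Pi^1_1$ relation of $(p,x)$.

\begin{lemma}\label{closure}
$P$ is the closure of $A\setminus H$. Consequently $S\subseteq H$, and the set $J=\{i: B_i\cap P=\emptyset\}$ is uniformly $\Pi^1_1$.
\end{lemma}
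\begin{proof}
Suppose that $B_i\cap(A\setminus H)=\{x\}$. Then $d(x,\alpha(m))<2^{-n-1}$ holds iff
\[
(\forall y\in\X)\big(y\notin A\cap B_i\ \lor\ y\in H\ \lor\ d(y,\alpha(m))<2^{-n-1}\big).
\]
This relation of $(n,m)$ is $\Pi^1_1$ in $p$, so it equals $U(p,e,\cdot,\cdot)$ for some $e$. As $\alpha$ is dense, $f_e$ is total, and $d(x,\alpha(f_e(n)))<2^{-n-1}$ for all $n$. Thus $x=x_e\in H$, a contradiction.

Hence $A\setminus H$ has no isolated points. Its closure is a perfect subset of $A$ that omits only countably many points of $A$, so it is $P$. Finally, $i\in J$ iff $(\forall x)(x\notin A\cap B_i\lor x\in H)$.
\end{proof}

\begin{definition}
A \emph{computable embedding} is a computable injection whose partial inverse is computable. The space $\X$ is \emph{rich} if $\Cantor$ computably embeds into it. It is \emph{computably non-$K_\sigma$} if $\Baire$ computably embeds into it as a closed set with a computable name.
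\end{definition}

\begin{lemma}\label{transfer}
If $\X$ is rich, then $\PK_\Cantor\leW\PK_\X$. More generally, let $\iota:\Y\to\X$ be a computable embedding of computable Polish spaces whose range is closed and has a computable name. Then images and preimages of closed sets under $\iota$ are computable, and $\PK_\Y\leW\PK_\X$.
\end{lemma}
\begin{proof}
Preimages are computable because $\iota$ is. To semidecide $x\notin\iota(C)$, run the tests for $x\notin\operatorname{ran}\iota$ and for $\iota^{-1}(x)\notin C$ in parallel; the behaviour of the second test outside the range is harmless. Since $\iota$ is a homeomorphism from $C$ onto $\iota(C)$, the kernel of $C$ is the preimage of the kernel of $\iota(C)$. For $\Y=\Cantor$ the hypothesis on the range is automatic, because $x\mapsto\min_{y\in\Cantor}d(x,\iota(y))$ is computable.
\end{proof}

\begin{theorem}\label{kernels}
$\PK\eqW\WFhat$, and $\PK_\X\eqW\WFShat$ whenever $\X$ is rich.
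\end{theorem}
\begin{proof}
The set of nodes lying in no perfect subtree of a given tree is uniformly $\Pi^1_1$, so $\PK\leW\WFhat$. An enumeration of $J$ gives a name of $P$, so $\PK_\X\leW\WFShat$.

Conversely, given trees $(T_n)$, let $T=\{\langle\rangle\}\cup\{n\sigma: n\in\N,\ \sigma\in T_n^+\}$. The node $\langle n\rangle$ lies in the kernel of $T$ iff $T_n$ is ill-founded, so $\WFhat\leW\PK$. From $T$ we can also compute the closed set
\[
C=\{y\in\Cantor:\ \langle k_0,\dots,k_j\rangle\in T\text{ whenever }0^{k_0}1\cdots0^{k_j}1\sqsubseteq y\}.
\]
Apart from countably many eventually zero sequences, the points of $C$ correspond bijectively to the paths of $T$. So $T_n$ is well-founded iff only countably many points of $C$ extend $0^n1$, that is, iff no point of the kernel of $C$ does. By compactness this is semidecidable from a name of the kernel. Hence $\WFShat\leW\PK_\Cantor$, and Lemma~\ref{transfer} applies.
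\end{proof}

\subsection{Scattered lists}

\begin{definition}
A \emph{list} of $S$ is a sequence $(b_k,y_k)_{k\in\N}$ in $\{0,1\}\times\X$ with $S=\{y_k: b_k=1\}$. Given $A$, the problem $\wScList_\X$ returns a list of $S$. The problem $\ScList_\X$ also returns $|S|$, coded as $0$ if $S$ is infinite and as $|S|+1$ otherwise.
\end{definition}

The next lemma is the centre of the proof.

\begin{lemma}\label{key}
There is a uniformly $\Pi^1_1$ set $W_p\subseteq\N$ such that a name of $P$ and a list of $S$ can be computed, uniformly, from any enumeration of $W_p$.
\end{lemma}
\begin{proof}
We have $x\in S$ iff $x\in A$ and $x\in B_i$ for some $i\in J$. This is $\Pi^1_1$, so by Lemma~\ref{subst}
\[
I=\{e: x_e{\downarrow}\text{ and }x_e\in S\}
\]
is uniformly $\Pi^1_1$. Since $S\subseteq H$, we have $S=\{x_e: e\in I\}$. Let $W_p$ be the join of $J$, $I$ and $\{\langle e,n,m\rangle: U^*(p,e,n,m)\}$.

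Given an enumeration of $W_p$, the first component yields a name of $P$. If an index $e$ is enumerated into $I$ at step $k$, let $(b_k,y_k)=(1,x_e)$. We can produce the name $f_e$ of $x_e$, because $f_e$ is total and each of its values eventually appears in the third component. At all other steps let $(b_k,y_k)=(0,\alpha(0))$.
\end{proof}

\begin{theorem}\label{lists}
$\wScList_\Baire\eqW\WFShat$ and $\WF\leW\ScList_\Baire$.
\end{theorem}
\begin{proof}
Lemma~\ref{key} gives $\wScList_\Baire\leW\WFShat$. Conversely, the scattered part of $\bigsqcup_n G(T_n)$ is $\{n0^\N: T_n\text{ is well-founded}\}$, so it suffices to read the first entry of each listed point. Finally, $G(T)$ has one scattered point if $T$ is well-founded, and none otherwise.
\end{proof}

It remains to count $S$. The space $\X$ is \emph{computably $K_\sigma$} if it is a union of compact sets $(K_j)_{j\in\N}$ such that $C\cap K_j=\emptyset$ is semidecidable from $j$ and a name of the closed set $C$.

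\begin{lemma}\label{count}
$A$ has exactly $|S|$ isolated points. The relation $|S|\ge n$ of $(p,n)$ is $\Pi^1_1$, and it is arithmetical if $\X$ is computably $K_\sigma$.
\end{lemma}
\begin{proof}
The set $F$ of isolated points of $A$ is contained in the countable set $S$. If $F$ is finite, then $A\setminus F$ is perfect, so $F=S$. Thus $|F|=|S|$ in all cases.

Next, $|S|\ge n$ iff there are $e_1,\dots,e_n\in I$ such that the $x_{e_j}$ are pairwise distinct. This is $\Pi^1_1$, since ``$x_e{\downarrow}$, $x_{e'}{\downarrow}$ and $x_e\ne x_{e'}$'' is $\Pi^1_1$ by two applications of Lemma~\ref{subst}.

Suppose that $\X$ is computably $K_\sigma$. For closed $C$, the statement $C=\emptyset$ is then arithmetical. So is $C\cap B_i=\emptyset$, because $B_i$ is the union of the concentric closed balls of smaller rational radius. Now $A\cap B_i$ is a singleton iff it is nonempty and $(A\setminus B_j)\cap B_i=\emptyset$ for balls $B_j$ of arbitrarily small radius. Two singletons $A\cap B_i$ and $A\cap B_j$ differ iff $(A\setminus B_j)\cap B_i\ne\emptyset$. Hence $|F|\ge n$ is arithmetical.
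\end{proof}

\subsection{The full decomposition}

\begin{definition}
Given $A$, the problem $\wCB_\X$ returns $P$ and a list of $S$, and $\CB_\X$ also returns the code of $|S|$. Given a tree $T$, the problems $\wCB$ and $\CB$ return $\PK(T)$ together with a solution of $\wScList_\Baire$ and of $\ScList_\Baire$, respectively, for $[T]$.
\end{definition}

Call $\sigma\in\N^{<\N}$ a \emph{$W$-string} if each of its nonzero entries is $n+1$ for some $n\in W$. The $W$-strings are exactly the prefixes of enumerations of $W$, and they form a $\Pi^1_1$ set when $W$ is $\Pi^1_1$. (Prefixes of solutions are also the tool of \cite[Proposition 2.17]{CMV}.) For a Turing functional $\Gamma$, let $\Gamma(\sigma)$ be the finite sequence that it outputs in $|\sigma|$ steps on input $\sigma$.

\begin{lemma}\label{separation}
Suppose that $f\leW\CB_\X$. For each computable instance of $f$ there are a $\Pi^1_1$ set $W$ and a Turing functional $\Gamma$ that maps every enumeration of $W$ to a name of a solution. Consequently $\WFhat\not\leW\CB_\X$.
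\end{lemma}
\begin{proof}
The reduction turns a computable name of the instance into a computable name $p$ of a closed set. Take $W=W_p$. Let $\Gamma$ run the procedure of Lemma~\ref{key} followed by the backward functional of the reduction, with the computable name of the instance and the code of $|S|$ built into its program.

Now suppose that $f=\WFhat$. Let $Z\subseteq\N$ be a $\Pi^1_1$ set whose complement is not $\Pi^1_1$. By (F2), its characteristic function is the only solution of a computable instance of $\WFhat$. For the corresponding $W$ and $\Gamma$,
\[
n\notin Z\iff\Gamma(\sigma)(n)=0\text{ for some $W$-string }\sigma.
\]
The right-hand side is $\Pi^1_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Theorem~\ref{kernels} and Lemma~\ref{key} give $\WFShat\leW\PK_\X\leW\wCB_\X\leW\WFShat$. Theorem~\ref{lists} covers $\wScList_\Baire$.

(ii) If $\X$ is computably $K_\sigma$, then ``$c$ is the code of $|S|$'' is arithmetical by Lemma~\ref{count}. The call to $\WFShat$ that enumerates $W_p$ can therefore enumerate this unique $c$ as well. So $\CB_\X\leW\WFShat$, and the converse follows from (i). If $\iota$ witnesses that $\X$ is computably non-$K_\sigma$, send a closed $C\subseteq\Baire$ to $\iota(C)$ by Lemma~\ref{transfer}. Pull back the kernel and the points listed with $b_k=1$, replace the other entries by $(0,0^\N)$, and keep the count.

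(iii) By Lemmas~\ref{key} and~\ref{count}, one call to $\WFhat$ decides $W_p$, each statement $|S|\ge n$, and the statement $(\forall n)\,|S|\ge n$. Thus $\CB_\Baire\leW\WFhat$. If the input is a tree, the same call can also find its perfect kernel. With Theorems~\ref{kernels} and~\ref{lists} we obtain
\[
\WFShat\leW\ScList_\Baire\leW\CB_\Baire\leW\WFhat\leW\PK\leW\wCB\leW\CB\leW\WFhat .
\]
The third reduction is strict by Lemma~\ref{separation}. If the first were not strict, Theorem~\ref{lists} would give $\WF\leW\WFShat$. Countably many parallel calls to $\WFShat$ merge into one, so we would have $\WFhat\leW\WFShat\leW\CB_\Baire$, again contradicting Lemma~\ref{separation}.
\end{proof}

\section{Open problems revisited}\label{questions}

Lemma~\ref{key} also settles three of the eight problems in \cite[\S6]{CMV}; we do not address the others. Let $\mathsf C_\Baire$ be the problem of finding a path through an ill-founded tree. Problem 6.4 asks whether it reduces to $\CB_\Baire$, or even to $\ScList_\Baire$. It does not.

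\begin{theorem}
$\mathsf C_\Baire\not\leW\CB_\X$ for every computable Polish space $\X$.
\end{theorem}
\begin{proof}
By a theorem of Kleene, some computable ill-founded tree $T$ has no $\Delta^1_1$ path (see \cite[\S III.1]{Sacks}). Given a reduction, take $W$ and $\Gamma$ for $T$ as in Lemma~\ref{separation}. For each $W$-string $\sigma$ we have $\Gamma(\sigma)\in T$, and there is a $W$-string $\tau\sqsupseteq\sigma$ with $|\Gamma(\tau)|>|\Gamma(\sigma)|$. Lemma~\ref{unif} selects such a $\tau=s(\sigma)$, where $s$ has $\Pi^1_1$ graph. Then $\bigcup_k\Gamma(s^k(\langle\rangle))$ is a path through $T$, and its graph is $\Pi^1_1$ by (F1). A total function with $\Pi^1_1$ graph is $\Delta^1_1$, a contradiction.
\end{proof}

Problem 6.3 asks whether $\CB_\Baire\eqW\ScList_\Baire$, and Problem 6.7 whether $\CB_\Baire\ltW\CB_\X$ for some $\X$. By the next theorem the answers are yes and no, respectively.

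\begin{theorem}
$\CB_\X\leW\ScList_\Baire$ for every computable Polish space $\X$.
\end{theorem}
\begin{proof}
Call $t=\langle i_1,\dots,i_n\rangle$, with $n\ge1$, \emph{isolating} if the sets $A\cap B_{i_j}$ are $n$ distinct singletons. This is $\Pi^1_1$: it says that each of these sets has at most one point, and that there are $e_1,\dots,e_n\in I$ giving distinct points $x_{e_j}\in B_{i_j}$. By Lemma~\ref{count}, an isolating $n$-tuple exists iff $n\le|S|$. For each such $n$, Lemma~\ref{unif} selects one, $t_n$. The set
\[
V=\{2t_n: n\in\N,\ 1\le n\le|S|\}\cup\{2k+1: k\in W_p\text{ and $S$ is infinite}\}
\]
is uniformly $\Pi^1_1$, and $|V|=|S|$. Compute trees $T_v$ that are well-founded exactly when $v\in V$.

Give each $x\in\X$ the canonical name whose $k$th entry is the least $m$ with $d(x,\alpha(m))<2^{-k-1}$. The canonical names of the points of $A\cap B_i$ form a set that is $\Pi^0_2$ uniformly in $p$ and $i$. A $\Pi^0_2$ set becomes closed when each element is paired with its sequence of least existential witnesses. So for every nonempty tuple $t$ we can compute a closed set $D_{2t}\subseteq\Baire$ whose points correspond bijectively to the elements of $\prod_j(A\cap B_{i_j})$ and uniformly compute them. For all other $v$ let $D_v=\{0^\N\}$.

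Identifying $\Baire\times\Baire$ with $\Baire$, apply $\ScList_\Baire$ to $\bigsqcup_v\big(D_v\times G(T_v)\big)$. The $v$th summand is a singleton if $v\in V$ and is perfect otherwise, so the count returned is $|S|$. If $S$ is infinite, the first entries of the listed points yield an enumeration of $W_p$, and Lemma~\ref{key} applies. If $S$ is empty, then $P=A$. If $|S|=n\ge1$, wait for a listed point beginning with $2t$, where $t=\langle i_1,\dots,i_n\rangle$ has length $n$. This point computes all the points of $S$, and $P=A\setminus\bigcup_j B_{i_j}$.
\end{proof}

\begin{remark}
The introduction of \cite{CMV} announces the result on $\PK_\X$ for uncountable spaces, while the theorem proved there assumes richness, as ours does. Uncountability alone is not enough. There is a computable binary tree $T$ such that $Q=[T]$ is nonempty, perfect and \emph{thin}, meaning that all its $\Pi^0_1$ subsets are relatively clopen (Martin and Pour-El; see \cite{CCDH}). Such a $Q$ has no computable point, so it is nowhere dense. Add to $Q$ the points $\sigma0^\N$, where $\sigma$ is a minimal binary string outside $T$. They are dense in the resulting closed set $\X\subseteq\Cantor$, which is thus an uncountable computable Polish space. If $A\subseteq\X$ has a computable name, then $A\cap Q$ is clopen in $Q$. So $A\cap Q$ is the kernel of $A$, and it has a computable name. Since not every $\Pi^1_1$ set is computably enumerable, $\WFShat\not\leW\PK_\X$.
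\end{remark}

\end{document}
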